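\documentclass[10pt,journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\DeclareMathOperator{\diag}{diag}
\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title{Perfect Rateless Codes for Gaussian Channels\\ by Layer Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erez, Trott, and Wornell showed that layering, weighted repetition,
and successive decoding turn good codes for the Gaussian channel into
rateless codes. Their closed-form codes are perfect for two redundancy
blocks, and for three blocks up to about 8.33 b/s/Hz; for more blocks
they proved near-perfection. We give a short proof of these results
that also yields perfect codes for every number of blocks and every
rate. Appending a block to a perfect code amounts to choosing phases
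that make a list of vectors sum to zero. Splitting a layer cuts its
vector into parallel pieces, and parallel pieces are easily made to
cancel. The layers can be given equal rates, and the argument applies
as well to time-varying channels with feedback of the channel gain.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{rateless} code sends a message as a sequence of
redundancy blocks, and the receiver listens until it can decode. The
code is \emph{perfect} if, for each $m$ in its range, $m$ blocks
suffice whenever their capacity covers the message. The main result of
Erez, Trott, and Wornell \cite{ETW} is that capacity-achieving
rateless codes for the additive white Gaussian noise (AWGN) channel
can be built from ordinary base codes. Each block is a linear
combination of the same $L$ base codewords, called layers, and the
receiver decodes the layers one at a time.

The difficulty is to find the weights. For a range of $M$ blocks they
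must satisfy $ML$ determinant equations. In this paper we avoid
solving this system by adding one block at a time and, before each
addition, splitting every layer into sublayers. The proof uses a
$2\times2$ block matrix inversion and the rank-one update formulas,
and it is the same for every $M$.

Section~\ref{s:back} reviews earlier work, and Section~\ref{s:model}
gives the model and states the results. After a two-block example in
Section~\ref{s:example}, the proof occupies Section~\ref{s:main}.
Section~\ref{s:near} deduces the near-perfect codes of \cite{ETW},
Section~\ref{s:tv} treats time-varying channels, and
Section~\ref{s:conc} concludes.

\section{Background}
\label{s:back}

In \cite{ETW}, the equations are solved for $L=M=2$ directly, and for
$L=M=3$ by an entry-by-entry elimination ending in a triangle of
phasors. For larger $M$ that paper offers numerical solutions, reports
a calculation by Hitron for $L=M=4$, and conjectures that solutions
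with $L=M$ always exist at some nontrivial rates. What it proves for
general $M$ is that a separate, dithered construction approaches
capacity as $L\to\infty$. Power allocation for that construction is
studied further in \cite{SBW}.

A second approach views the problem as multicasting over
multiple-antenna channels, and jointly triangularizes the channel
matrices. This recovers the two-block code \cite{KKEW}. Combined with
a criterion for the joint geometric mean decomposition of two
$2\times2$ matrices, it also recovers the three-block rate limit
\cite{KHE}. For arbitrarily many receivers it approaches capacity by
processing many channel uses together \cite{KHE,KLHE}. We know of no
earlier proof that exactly perfect codes exist in this architecture
for every $M$.

Several of our ingredients are borrowed. From \cite{ETW} we take the
architecture, the idea of letting each new block make up every layer's
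shortfall, the use of a triangle to select phases, and the dithering
argument of Section~\ref{s:near}. Dividing a Gaussian input into
superposed virtual inputs is the rate splitting of Rimoldi and Urbanke
\cite{RU}. The identities in Section~\ref{s:append} are those of
recursive least squares \cite{KSH}. Our contribution is the
cancellation criterion \eqref{e:close} together with its behavior
\eqref{e:pieces} under splitting.

\section{Channel and System Model}
\label{s:model}

The channel is $\mathsf{y}_m=\beta\mathsf{x}_m+\mathsf{z}_m$,
$m=1,2,\dots$, where the input blocks have power $P$ and the noise is
white, circularly symmetric, and Gaussian with variance $\sigma^2$.
The receiver knows $\beta$ and divides by it, so only the noise level
$\nu=\sigma^2/|\beta|^2$ matters. The \emph{ceiling rate} $R>0$ is the
number of message bits per symbol of one block. The largest noise
level $\nu_m$ at which $m$ blocks have capacity $R$ is given by
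\begin{equation}
 (1+P/\nu_m)^m=2^R, \label{e:nu}
\end{equation}
so that $\nu_1<\nu_2<\cdots$. Logarithms are to base 2, and
$\cdot^\dagger$ is the conjugate transpose.

Block $m$ is $\sum_l g_{ml}\mathsf{c}_l$, where
$\mathsf{c}_1,\dots,\mathsf{c}_L$ are independent unit-power base
codewords. As in \cite{ETW}, capacity-achieving base codes are modeled
by i.i.d.\ Gaussian codebooks. Suppose the received blocks have gain
matrix $\G=[g_{ml}]$, with columns $\g_l$, and put
\begin{equation}
 \B_l=\nu\I+\sum_{k\le l}\g_k\g_k^\dagger . \label{e:B}
\end{equation}
The layers are decoded and subtracted in the order $L,\dots,1$. Layer
$l$ then faces Gaussian noise of covariance $\B_{l-1}$, and minimum
mean-square error combining turns its channel into a scalar AWGN
channel with signal-to-noise ratio (SNR)
\begin{equation}
 \g_l^\dagger\B_{l-1}^{-1}\g_l=\frac{\det\B_l}{\det\B_{l-1}}-1 .
 \label{e:snr}
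\end{equation}
The left side shows that this SNR can only fall as the noise grows.

Assign to the layers SNRs $\gamma_l>0$ whose rates $\log(1+\gamma_l)$
sum to $R$. An $M\times L$ matrix $\G$ is \emph{perfect} if its rows
have squared norm $P$ and, for every $m\le M$, its first $m$ rows at
noise level $\nu_m$ give each layer $l$ the SNR $\gamma_l$. The code
then achieves capacity at all $M$ thresholds, with one base decoding
per layer. For equal rates, multiplying the ratios in \eqref{e:snr}
gives the determinant equations of \cite{ETW}.

The rows of a perfect matrix are orthogonal. Indeed,
$\det(\I+\G\G^\dagger/\nu_M)=2^R=(1+P/\nu_M)^M$, which is the case of
equality in Hadamard's inequality.

We prove the following.
\begin{enumerate}
\item For every $M$ and $R$ there is a real perfect matrix with
$L=2^{M-1}$.
\item For every $M$ and $R$, and every integer
$J\ge R/\log(2+\sqrt5)$, there is a perfect matrix with $L=3^{M-1}J$
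layers of equal rate.
\item A perfect matrix with $L=M=2$ exists for every $R$. One with
$L=M=3$ exists if and only if
$R\le6\log\frac{3+\sqrt5}{2}\approx8.33$. Both have equal layer rates.
\item For every $L$ and $R$, dithering and maximal ratio combining let
$L$ layers of rate $r=\log(1+(R/L)\ln2)$ be decoded from $m$ blocks at
noise level $\nu_m$, for all $m\ge1$. The efficiency $Lr/R$ is at
least $1-(r\ln2)/2$, and so tends to one as $L\to\infty$.
\end{enumerate}
Statements 3 and 4 are the perfect and near-perfect results of
\cite{ETW}. Statements 1 and 2 remove the restrictions on range and
rate from the former, at the price of more layers.

\section{Motivating Example}
\label{s:example}

A single layer of weight $\sqrt P$ is a perfect code for $M=1$. Its
SNR is $\gamma=2^R-1$ at noise level $\nu_1$, and drops to
$\gamma'=2^{R/2}-1$ at $\nu_2$. Split it into two layers with power
fractions $u$ and $1-u$, and send these again with opposite signs:
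\begin{equation}
 \G=\sqrt P\begin{bmatrix}\sqrt u&\sqrt{1-u}\\
 \sqrt{1-u}&-\sqrt u\end{bmatrix}. \label{e:two}
\end{equation}
The columns are orthogonal, so two blocks at $\nu_2$ give each layer
the SNR $\gamma'$. For one block at $\nu_1$, the determinant ratios in
\eqref{e:snr} are $1+u\gamma$ and $(1+\gamma)/(1+u\gamma)$. Since
$1+\gamma=(1+\gamma')^2$, both equal $1+\gamma'$ when
$u=1/(2+\gamma')$.

This is the two-block code of \cite{ETW}. We show next that the same
move, with the same formula for $u$, can be applied to every layer of
any perfect code.

\section{Perfect Codes by Splitting and Appending}
\label{s:main}

Let $\G$ be a perfect $m\times L$ matrix, and set $\nu=\nu_{m+1}$. Let
$\B_l$ be as in \eqref{e:B}, and let $\gamma_l'\le\gamma_l$ be the SNR
that the $m$ existing blocks give layer $l$ at this higher noise
level. Define
\begin{equation}
 s_l=\nu\prod_{k\le l}\frac{1+\gamma_k}{1+\gamma_k'},\qquad
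 \vv_l=\sqrt{s_{l-1}(\gamma_l-\gamma_l')}\;\B_l^{-1}\g_l .
 \label{e:v}
\end{equation}

\subsection{Appending a Block}
\label{s:append}

We claim that \emph{a row can be appended to $\G$ so as to keep it
perfect if and only if}
\begin{equation}
 \sum_{l=1}^L\omega_l\vv_l=\mathbf0\quad
 \text{for some }\omega_l\in\mathbb C\text{ with }|\omega_l|=1.
 \label{e:close}
\end{equation}

Write the new row as $(h_1^*,\dots,h_L^*)$. For the enlarged matrix,
the covariance \eqref{e:B} has the block form
\begin{equation}
 \begin{bmatrix}\B_l&\B_l\w_l\\
 \w_l^\dagger\B_l&S_l+\w_l^\dagger\B_l\w_l\end{bmatrix},\qquad
 \B_l\w_l=\sum_{k\le l}\g_kh_k, \label{e:block}
\end{equation}
where $S_l$ is the Schur complement, $\w_0=\mathbf0$, and $S_0=\nu$.
Change variables to
\[
 e_l=h_l-\g_l^\dagger\w_{l-1}.
\]
Since $\w_{l-1}$ depends only on $h_1,\dots,h_{l-1}$, the $e_l$ may be
chosen freely, and they determine the $h_l$.

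By block inversion, the new SNR of layer $l$ is
$\gamma_l'+|e_l|^2/S_{l-1}$. The determinant of \eqref{e:block} is
$S_l\det\B_l$, so by \eqref{e:snr} we have $S_l=s_l$ as long as layers
$1,\dots,l$ have their assigned SNRs. Hence all layers have their
assigned SNRs exactly when
\begin{equation}
 e_l=\omega_l\sqrt{s_{l-1}(\gamma_l-\gamma_l')},\qquad|\omega_l|=1,
 \label{e:e}
\end{equation}
for every $l$. Moreover, \eqref{e:block} gives
$\B_l(\w_l-\w_{l-1})=\g_le_l$, and therefore
\begin{equation}
 \w_l=\sum_{k\le l}\omega_k\vv_k . \label{e:w}
\end{equation}
The new row is orthogonal to the old ones exactly when
$\w_L=\mathbf0$, so \eqref{e:close} is necessary. Conversely, if
$\w_L=\mathbf0$, then the orthogonality of the old rows and
\eqref{e:nu} give
\begin{equation}
 \nu+\sum_l|h_l|^2=s_L=\frac{\nu\,2^R}{(1+P/\nu)^m}=\nu+P .
 \label{e:power}
\end{equation}
The new row thus has squared norm $P$, which proves the claim.

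\subsection{Splitting a Layer}
\label{s:split}

Fix a layer $l$, and write $\g,\gamma,\gamma',\vv,\B,s$ for
$\g_l,\gamma_l,\gamma_l',\vv_l,\B_{l-1},s_{l-1}$. Given
$0=u_0<\dots<u_K=1$, replace the column $\g$ by the $K$ consecutive
columns $\sqrt{u_k-u_{k-1}}\,\g$. The sum of their outer products is
still $\g\g^\dagger$, so the row norms and the other layers are
unaffected.

Consider any receiver at which the layer had SNR $\rho$. Adding the
fraction $u$ of the layer's outer product to the covariance multiplies
the determinant by $1+u\rho$. The sublayer between $u_{k-1}=a$ and
$u_k=b$ therefore has SNR
\begin{equation}
 \frac{1+b\rho}{1+a\rho}-1=\frac{(b-a)\rho}{1+a\rho}. \label{e:sub}
\end{equation}
All $m$ threshold receivers have $\rho=\gamma$, so \emph{splitting
preserves perfection}. Choosing $1+u_k\gamma=(1+\gamma)^{k/K}$ gives
sublayers of equal rate.

Now evaluate \eqref{e:v} for this sublayer. By \eqref{e:sub} and the
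rank-one inversion formula, its three ingredients are
\begin{gather*}
 s\,\frac{1+a\gamma}{1+a\gamma'},\qquad
 \frac{(b-a)(\gamma-\gamma')}{(1+a\gamma)(1+a\gamma')},\\
 (\B+b\,\g\g^\dagger)^{-1}\sqrt{b-a}\,\g
 =\frac{\sqrt{b-a}}{1+b\gamma'}\,\B^{-1}\g .
\end{gather*}
Its vector is thus $\sqrt{s(\gamma-\gamma')}\,\B^{-1}\g$ times
$(b-a)/[(1+a\gamma')(1+b\gamma')]$. Comparing with the unsplit case
$a=0$, $b=1$, we can write it as
\begin{equation}
 \bigl(\tau(b)-\tau(a)\bigr)\vv,\qquad
 \tau(u)=\frac{(1+\gamma')u}{1+\gamma'u}. \label{e:pieces}
\end{equation}
Here $\tau$ increases continuously from $0$ to $1$ on $[0,1]$. In
words, \emph{splitting a layer cuts its vector into parallel pieces}.

\subsection{Arbitrary Range and Rate}
\label{s:all}

Split every layer in two at $u=1/(2+\gamma')$, where $\tau(u)=1/2$.
Each vector is cut into equal halves, and giving the halves opposite
signs satisfies \eqref{e:close}. So a block can be appended, and its
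weights are real if the old ones are. Starting from $\G=[\sqrt P]$ and
repeating this \emph{halving step} $M-1$ times proves Statement~1.

For equal rates, split every layer in three instead, with
$1+u_k\gamma=q^k$ and $q^3=1+\gamma$. By \eqref{e:pieces}, the pieces
have relative lengths
\begin{equation}
 \lambda_k\propto\frac{q^k}{d_{k-1}d_k},\qquad d_k=1+\gamma'u_k,
 \qquad k=1,2,3. \label{e:lambda}
\end{equation}
Since $0\le\gamma'\le\gamma$, \eqref{e:sub} gives
$1\le d_k/d_{k-1}\le q$. Thus
\[
 1/q\le\lambda_{k+1}/\lambda_k=q\,d_{k-1}/d_{k+1}\le q ,
\]
and any two of the lengths add up to at least $q^{-1}+q^{-2}$ times
the third. If $q\le(1+\sqrt5)/2$, this factor is at least one. The
lengths are then the sides of a possibly degenerate triangle, whose
directions are phases with $\sum_k\omega_k\lambda_k=0$. Once more the
pieces of each layer cancel.

The condition on $q$ says that the layer being split has rate at most
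$\log(2+\sqrt5)$, and splitting only lowers rates. Starting from
$[\sqrt P]$ split into $J$ layers of equal rate, we may therefore
repeat this step $M-1$ times. This proves Statement~2.

\subsection{Three Blocks with Three Layers}

A perfect $3\times3$ matrix is $\sqrt P$ times a unitary matrix, so
three blocks give every layer the SNR $P/\nu_3=2^{R/3}-1$. The rates
are therefore equal. Conversely, a perfect $2\times3$ matrix with
equal rates stays perfect when completed to $\sqrt P$ times a unitary
matrix.

Equal rates force the first row, up to column phases, to be the
equal-rate split of $[\sqrt P]$ in three. By \eqref{e:close}, a second
row exists exactly when the lengths \eqref{e:lambda} form a triangle.
With $x=2^{R/6}$ we have $q=x^2$, $\gamma=x^6-1$, and $\gamma'=x^3-1$.
Hence $d_k\propto x^3+x^{2k}$, and
\[
 \lambda_1:\lambda_2:\lambda_3=1:(x-1+x^{-1}):1 .
\]
This isosceles triangle exists if and only if $x+x^{-1}\le3$, that is,
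$x\le(3+\sqrt5)/2$. Together with \eqref{e:two}, this proves
Statement~3. A triangle is determined by its sides up to rotation and
reflection, so the matrix is unique up to row phases, column phases,
and complex conjugation, as found in \cite{ETW}.

\section{Near-Perfect Codes of Unlimited Range}
\label{s:near}

The dithered codes of \cite{ETW} keep $L$ fixed as $M$ grows. They
require a suitable power allocation, which we can read off from the
halving step.

Split $[\sqrt P]$ into $L$ layers of equal rate, and apply the halving
step repeatedly. Let $\A_l$ be the sum of the outer products of all
columns descended from the original layers $1,\dots,l$. Splitting does
not change $\A_l$. Appending a block borders it with off-diagonal
entries that vanish, by \eqref{e:block} and \eqref{e:w}, since the
halves cancel in pairs. Hence $\A_l=\diag(a_{1,l},a_{2,l},\dots)$,
where $0=a_{k,0}\le\dots\le a_{k,L}=P$. Perfection gives
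\begin{equation}
 \prod_{k\le m}\bigl(1+a_{k,l}/\nu_m\bigr)=2^{lR/L}
 \quad\text{for all $m$ and $l$}. \label{e:alloc}
\end{equation}
These equations determine $a_{1,l},a_{2,l},\dots$ in turn, so the
large matrix never has to be formed.

The remaining steps follow \cite{ETW}. In block $k$, send layer $l$
with power $p_{k,l}=a_{k,l}-a_{k,l-1}$. Multiply each of its symbols
by a uniform random sign, independent across blocks, layers, and
symbols, and known to the receiver. Suppose $m$ blocks arrive at noise
level $\nu_m$ and the layers above $l$ have been subtracted. After the
signs of layer $l$ are undone, the disturbances in the $m$ blocks are
uncorrelated and are independent of $\mathsf c_l$. Block $k$ has SNR
$\rho_k=p_{k,l}/(\nu_m+a_{k,l-1})$, and maximal ratio combining adds
these SNRs. Dividing \eqref{e:alloc} for $l$ by \eqref{e:alloc} for
$l-1$ gives
\[
 \sum_{k\le m}\rho_k\ge\sum_{k\le m}\ln(1+\rho_k)=(R/L)\ln2 .
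\]
With a Gaussian input, a memoryless channel with independent additive
noise has mutual information at least $\log(1+\mathrm{SNR})$. (Bound
the conditional entropy of the input by that of a Gaussian with the
variance of the linear estimation error.) Every layer thus supports
the rate $r=\log(1+(R/L)\ln2)$. With $t=r\ln2$, the efficiency is
\[
 \frac{Lr}{R}=\frac{t}{e^t-1}
 =\frac t2\coth\frac t2-\frac t2\ge1-\frac t2 ,
\]
which proves Statement~4.

\section{Extensions to Time-Varying Channels}
\label{s:tv}

Suppose that block $k$ has its own noise level $\mu_k$, which the
transmitter learns after sending it \cite{ETW}. (A block with zero
gain is simply sent again.) Keep $\nu_1$ as before. As long as
$\mu_m>\nu_m$, define the next threshold by
\[
 (1+P/\nu_{m+1})\prod_{k\le m}(1+P/\mu_k)=2^R .
\]
Assume inductively that $\G$ has $m$ orthogonal rows of squared norm
$P$, and gives the SNRs $\gamma_l$ under the noise covariance
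$\diag(\mu_1,\dots,\mu_{m-1},\nu_m)$. If $\mu_m\le\nu_m$, the receiver
decodes. Otherwise, repeat Sections~\ref{s:append}--\ref{s:all} with
$\B_0=\diag(\mu_1,\dots,\mu_m)$ and $\nu=\nu_{m+1}$. We still have
$\gamma_l'\le\gamma_l$, and \eqref{e:power} holds with
$\prod_{k\le m}(1+P/\mu_k)$ in the denominator. Nothing else changes.

The three-way splitting points depend only on the rates. All
$3^{M-1}J$ base codewords can therefore be chosen in advance, and each
coarser layer is a fixed combination of them. So Statement~2 holds for
this channel too. Its case $M=2$, $J=1$ is the three-layer code for
$R<\log(2+\sqrt5)$ in \cite{ETW}. Statement~4 carries over as well,
with $\mu_k$ replacing $\nu_m$ for the blocks $k<m$, since row $m$ of
the power allocation depends only on $\mu_1,\dots,\mu_{m-1}$.

\section{Concluding Remarks}
\label{s:conc}

Once the number of layers may exceed the number of blocks, perfect
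rateless codes follow from a local cancellation within each layer. Two
questions remain. First, our equal-rate codes use exponentially many
layers in $M$. The Appendix shows that quadratically many suffice with
unequal rates, and a polynomial bound for equal rates would be useful.
Second, we have not settled the conjecture of \cite{ETW} that $L=M$
layers suffice, at some nontrivial rates, for every $M$. Criterion
\eqref{e:close} is exact, and may be a convenient starting point.

\appendix[Perfect Codes with Fewer Layers]

It is not necessary to split every layer. Let $\G$ be a real perfect
$m\times L$ matrix, so that $\vv_l\in\mathbb R^m$. We use a standard
rounding argument, as in \cite{BF}. Choose an extreme point $t$ of the
nonempty polytope
\[
 \Bigl\{t\in[-1,1]^L:\ \sum_lt_l\vv_l=\mathbf0\Bigr\}.
\]
At most $m$ of its coordinates satisfy $|t_l|<1$. Otherwise, a linear
dependence among the corresponding $\vv_l$ would let us move $t$ in
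two opposite directions within the polytope.

Split each of these layers where $\tau(u)=(1+t_l)/2$, and give the two
pieces the signs $+$ and $-$. Their signed sum is $t_l\vv_l$. For the
other layers take $\omega_l=t_l$. Then \eqref{e:close} holds, and a
block has been appended at the cost of at most $m$ new layers.

By induction, a real perfect matrix with $L\le1+M(M-1)/2$ exists for
every $M$ and $R$. In particular, four layers suffice for three blocks
at every rate. Since orthogonal rows require $L\ge M$, this is the
minimum above the limit in Statement~3.

\end{document}
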